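\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{A short proof of the Han--Romanovski bounds for the number of limit cycles of polynomial Li\'enard systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} {\small Han and Romanovski obtained lower bounds for the number of limit cycles of polynomial Li\'enard systems of arbitrary degree. In degree $m$ their bounds grow like $\frac12m\log_2m$. We derive these bounds from one elementary inequality: substituting the Chebyshev polynomial of degree $d$ multiplies the number of cycles by $d$, and each newly available coefficient of the damping, except one, adds a further cycle. One of the bounds also needs a cubic system with five cycles, which we construct by hand. No earlier estimate is used as input.}

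\section{Introduction and main results}

Let $f$ and $g$ be real polynomials of degree at most $n$ and $m$. We are concerned with the Li\'enard system
\begin{equation}\label{sys}
\dot x=y,\qquad \dot y=-g(x)-\varepsilon f(x)y,
\end{equation}
an oscillator with restoring force $g$ and weak damping $\varepsilon f$. We write $H(n,m)$ for the supremum of the numbers $k$ such that, for some $f$ and $g$, system \eqref{sys} has at least $k$ limit cycles for all small $\varepsilon>0$. Square brackets denote the integer part.

For $m=1$ and $m=2$, Blows and Lloyd \cite{BL} and Han \cite{Han} found, respectively,
\begin{equation}\label{old}
H(n,1)\ge\Big[\frac n2\Big],\qquad H(n,2)\ge\Big[\frac{2n+1}3\Big].
\end{equation}
For $m=3$, the bound $H(2,3)\ge5$ is due to Dumortier and Li \cite{DL}, and Yang, Han and Romanovski \cite{YHR} extended it to $H(n,3)\ge[\frac{3n+14}4]$, $2\le n\le8$. For arbitrary degrees, Llibre, Mereu and Teixeira \cite{LMT} gave the linear bound $[\frac{n+m-1}2]$. Han and Romanovski \cite{HR} then gained a logarithmic factor. Their estimates have since been improved for some small values of $m$, see \cite{XH,CDKL}.

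Our aim is a simpler proof of the seven main conclusions of \cite{HR}. We keep their numbering and prove them in the following form.

\medskip
$(1)$ \ $H(n,4)\ge H(n,3)\ge2[\frac{n-1}4]+[\frac n2]$ for $n\ge1$.

\smallskip
$(2)$ \ $H(n,6)\ge H(n,5)\ge2[\frac{n-1}3]+[\frac n2]$ for $n\ge1$.

\smallskip
$(3)$ \ For all $n,m\ge1$ we have $H(n,7)\ge\frac32n-\frac{15}2$ and
$$H(n,m)\ge\Big(\frac{\log_2(m+2)}2-\frac13\Big)n-\frac32(m+1).$$
Consequently,
$$\liminf_{m\to\infty}\,\liminf_{n\to\infty}\frac{H(n,m)}{n\ln(m+2)}\ge\frac1{2\ln2}.$$

$(4)$ \ For each integer $r\ge0$,
$$\liminf_{m\to\infty}\frac{H(m\pm r,m)}{m\ln m}\ge\frac1{2\ln2}.$$

$(5)$ \ If $m=2^{p+1}-1$ with $p\ge1$, then
$$H(m,m)\ge H(m-1,m)\ge\frac{m+1}2\log_2(m+1)+1.$$

$(6)$ \ For every $m\ge1$,
$$H(m,m)\ge H(m-1,m)\ge\frac{m+2}3\log_2\frac{m+2}6+1.$$

$(7)$ \ Let $k\ge2$, $p\ge1$ and $0\le r\le m$. If $m=2^pk-1$, then
$$H(m-r,m)\ge\frac{m+1}2\log_2(m+1)-\Big(\frac{1+[r/2]}k+\frac{\log_2k}2\Big)(m+1)+1+\Big[\frac r2\Big].$$
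If $m=2^p(k+1)-2$, then
$$H(m-r,m)\ge\frac{m+2}2\log_2(m+2)-\Big(\frac{2+[r/2]}{k+1}+\frac{\log_2(k+1)}2\Big)(m+2)+2+\Big[\frac r2\Big].$$

Statements (1)--(3) are slightly stronger than the originals. These have $[\frac{n-1}2]$ in place of $[\frac n2]$, $9$ in place of $\frac{15}2$, and a constant $\gamma_m\le(\frac14+o(1))\,m\log_2m$ in place of $\frac32(m+1)$. In (7) we have written out the constants $B_{k,r}$ and $\bar B_{k,r}$ of \cite{HR}.

The proof in \cite{HR} adapts the doubling method of Christopher and Lloyd \cite{CL} and Han and Li \cite{HL}. It starts from published examples with $m=1,2,3$ and duplicates their cycles by a quadratic substitution. It then adds large cycles, using the asymptotics of Abelian integrals at infinity and a return map with two small parameters. The cycles are counted through three doubly indexed recurrences.

We keep the idea of copying cycles and then adding new ones, but we create the new cycles at a critical point of the substitution. There a parity argument is enough, and it works for a substitution of any degree $d$. This gives a single inequality, Theorem \ref{main}. Applied to a system with no periodic orbit, it already yields both bounds \eqref{old}, so they need not be imported. Its case $d=2$ corresponds to Theorem 2.1 of \cite{HR}, and iterating it gives one explicit sum. Only (5) needs something more, because its first case is the bound $H(2,3)\ge5$ itself. That bound is quoted in \cite{HR}, and we prove it directly in Lemma \ref{five}.

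Several of our tools come from elsewhere. Eshkobilov, Kadyrov and Mamayusupov \cite{EKM} use Chebyshev substitutions to copy the cycles of general polynomial systems, without adding new ones. Qin and Sun \cite{QS}, also for general systems, use the addition formula and parity to decide which Chebyshev modes contribute to a Melnikov function. Obtaining zeros from linear independence is a standard device. Lemma \ref{crit} is an elementary piece of the classical expansions of a Melnikov function at a center and at a saddle loop \cite{Rou}.

Section 2 contains the inequality. Statements (1)--(3) are proved in Section 3, (5) and (6) in Section 4, and (4) and (7) in Section 5.

\section{Preliminary results}

Let $F$ and $G$ be real analytic functions on $\mathbb R$. We call an interval $[a,b]$, $a<b$, a \emph{well} of $G$ at level $h$ if
$$G(a)=G(b)=h,\qquad G<h\ \text{ on }(a,b),\qquad G'(a)G'(b)\ne0.$$
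By the implicit function theorem, each well belongs to a continuous family $I_h$ of wells, parametrized by the level. On such a family we define the Melnikov function
$$M_F(h)=\int_{I_h}\sqrt{h-G}\;dF.$$
It is linear in $F$. A diffeomorphic change of $x$, made in both $F$ and $G$, preserves it up to a constant sign.

\begin{definition}
A \emph{band} of the pair $(F,G)$ is a family of wells $I_h$, $h_1\le h\le h_2$, with $M_F(h_1)M_F(h_2)<0$. Two bands are \emph{disjoint} if no well is a member of both. For $N\ge0$ and $D\ge1$, let $Z(N,D)$ be the supremum of the number of pairwise disjoint bands, over all polynomials with $\deg F\le N$ and $1\le\deg G\le D$.
\end{definition}

The function $Z$ is nonnegative and nondecreasing in both arguments. By continuity, if $M_F$ alternates in sign at $q$ levels of one family, then the family contains $q-1$ disjoint bands. Also, finitely many disjoint bands persist under small changes of the coefficients of $F$ and $G$. In particular, it makes no difference whether the degrees are bounded or prescribed exactly.

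The first lemma is the Poincar\'e--Pontryagin criterion.

\begin{lemma}\label{PP}
$H(n,m)\ge Z(n+1,m+1)$.
\end{lemma}

\begin{proof}
Take $f=F'$, $g=G'$ and $E=\frac12y^2+G(x)$. For $\varepsilon=0$, each well $I_h$ is the projection of a periodic orbit of \eqref{sys} on which $E=h$, and disjoint bands give disjoint compact annuli. Since $\dot E=-\varepsilon f(x)y^2$, the change of $E$ over one turn is
$$-2\sqrt2\,\varepsilon M_F(h)+O(\varepsilon^2),$$
uniformly on a band. For small $\varepsilon>0$ this is an analytic function of $h$ with opposite signs at $h_1$ and $h_2$, so it has an isolated zero. Thus each band gives its own limit cycle.
\end{proof}

Next we look at the wells just above a critical level. Let $c$ be a nondegenerate critical point of $G$, and put $h_0=G(c)$. Assume that
\begin{equation}\label{hyp}
\begin{array}{c}
\text{the component $I$ of $\{G\le h_0\}$ containing $c$ is bounded}\\
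\text{and contains no other critical point with value $h_0$.}
\end{array}
\end{equation}
Then, for $h$ slightly greater than $h_0$, the components $I_h$ of $\{G\le h\}$ containing $c$ form a family of wells.

\begin{lemma}\label{crit}
Assume \eqref{hyp}, and let $F'(x)=(x-c)^{2j}(\lambda+o(1))$ as $x\to c$, where $j\ge0$ is an integer and $\lambda\ne0$.

$(1)$ If $c$ is a minimum, then $\lambda M_F(h)>0$ for $h$ close to $h_0$.

$(2)$ If $c$ is a maximum, then $(-1)^j\lambda M_F^{(j+1)}(h)\to+\infty$ as $h\downarrow h_0$.

\noindent In both cases $M_F$ is not identically zero.
\end{lemma}

\begin{proof}
We may suppose $\lambda>0$. Let $U$ be a small interval centered at $c$ with $F'>0$ on $U\setminus\{c\}$. In case (1) we have $I_h\subset U$ for $h$ close to $h_0$, and the claim follows.

In case (2), take $U$ in the interior of $I$. The integral over $I_h\setminus U$ is a smooth function of $h$ up to and including $h_0$. Indeed, $h-G$ stays positive away from the ends of $I_h$, and near each end the substitution $v=\sqrt{h-G(x)}$ gives a smooth integrand and smooth limits. The derivative of order $j+1$ of the integral over $U$ is a positive constant times
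$$(-1)^j\int_U\frac{F'(x)\,dx}{(h-G(x))^{j+1/2}}.$$
As $h\downarrow h_0$, the integrand increases to a function comparable to $1/|x-c|$. By monotone convergence the integral tends to $+\infty$.
\end{proof}

We come to the inequality on which the paper rests. Let $T_l$ be the Chebyshev polynomial of degree $l$, so that $T_l(\cos\theta)=\cos l\theta$.

\begin{theorem}\label{main}
For all integers $N\ge0$, $D\ge1$ and $d\ge2$,
$$Z(N,dD)\ge d\,Z\Big(\Big[\frac Nd\Big],D\Big)+N-\Big[\frac Nd\Big]-1.$$
\end{theorem}

\begin{proof}
Let $(F_0,G_0)$ have $k\ge0$ disjoint bands, where $\deg F_0\le[N/d]$ and $1\le\deg G_0\le D$. Choose an open interval containing all the wells of these bands, such that the values of $G_0$ at its ends are distinct and are not critical values. After an affine change of $x$, possibly reversing the orientation, the interval is $(-1,1)$ and
$$h_0:=G_0(-1)<G_0(1).$$
Put $G=G_0\circ T_d$. The points $\cos(i\pi/d)$, $0<i<d$, cut $(-1,1)$ into $d$ open intervals, and $T_d$ maps each of them diffeomorphically onto $(-1,1)$. Hence $(F_0\circ T_d,G)$ has $dk$ disjoint bands, and none of their wells contains the point $\cos(\pi/d)$.

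Around this point we use the coordinate $t$ defined by $x=\cos(\pi/d-t)$, $|t|<\pi/d$. Then $T_d(x)=-\cos dt$, and $G$ becomes the even function
$$V(t)=G_0(-\cos dt).$$
We have $V(0)=h_0<V(\pm\pi/d)$ and $V''(0)=d^2G_0'(-1)\ne0$. A critical value taken by $V$ in $0<|t|<\pi/d$ is a critical value of $G_0$, so it differs from $h_0$. Thus \eqref{hyp} holds for $V$ at $t=0$. We obtain a new family of wells, all symmetric about $t=0$.

On this family $M_F$ depends only on the part of $F$ that is odd in $t$. In particular, $M_{F_0\circ T_d}\equiv0$. Now consider
$$P=\sum_{1\le l\le N,\ d\nmid l}a_lT_l,$$
which has $q=N-[N/d]$ free coefficients. Since $T_l(x)=\cos(l\pi/d-lt)$, the odd part of $P$ is
$$\Phi(t)=\sum_{1\le l\le N,\ d\nmid l}a_l\sin\frac{l\pi}d\,\sin lt.$$
No factor $\sin(l\pi/d)$ vanishes. So if $P\ne0$, then $\Phi'$ is a nonzero even analytic function, and Lemma \ref{crit} applied to $(\Phi,V)$ gives $M_P\not\equiv0$.

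The $q$ functions $M_{T_l}$ are therefore linearly independent on the new family. Hence there are levels $h_1<\dots<h_q$ at which the matrix $(M_{T_l}(h_i))$ is invertible, and we can choose $P$ with $M_P(h_i)=(-1)^i$ for all $i$. Set
$$F=F_0\circ T_d+\delta P.$$
For small $\delta>0$ the $dk$ bands found above persist. On the new family $M_F=\delta M_P$, which gives $q-1$ more. Finally, $\deg F\le N$ and $\deg G\le dD$.
\end{proof}

We shall use only $d=2$ and $d=3$. For $p\ge0$ put
$$S_p(N)=\sum_{i=0}^{p-1}2^i\Big[\frac{N-2^i}{2^{i+1}}\Big].$$

\begin{corollary}\label{cor}
For $N,p\ge0$ and $D\ge1$,
\begin{align}
Z(N,3)&\ge\Big[\frac{2N-1}3\Big],\label{three}\\
Z(N,2^pD)&\ge2^pZ\Big(\Big[\frac N{2^p}\Big],D\Big)+S_p(N).\label{iter}
\end{align}
In particular,
\begin{equation}\label{HS}
H(n,m)\ge S_p(n+1)\qquad\text{whenever }2^p\le m+1.
\end{equation}
\end{corollary}

\begin{proof}
For \eqref{three}, take $d=3$ and $D=1$ in Theorem \ref{main}. With $d=2$ the theorem reads
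\begin{equation}\label{two}
Z(N,2D)\ge2Z\Big(\Big[\frac N2\Big],D\Big)+\Big[\frac{N-1}2\Big].
\end{equation}
Applying this $p$ times gives \eqref{iter}. The case $D=1$ and Lemma \ref{PP} give \eqref{HS}.
\end{proof}

\section{Estimate of $H(n,m)$ when $m$ is fixed}

We begin with statements (1) and (2). Recall that $H$ is nondecreasing in each argument.

\begin{theorem}
For $n\ge1$,
$$H(n,3)\ge2\Big[\frac{n-1}4\Big]+\Big[\frac n2\Big],\qquad H(n,5)\ge2\Big[\frac{n-1}3\Big]+\Big[\frac n2\Big].$$
\end{theorem}

\begin{proof}
The first bound is \eqref{HS} with $p=2$. For the second, let $K=[\frac{n+1}2]$. Lemma \ref{PP} and \eqref{two} give $H(n,5)\ge2Z(K,3)+[\frac n2]$. Now use \eqref{three} and $2K\ge n$.
\end{proof}

The next theorem gives statement (3). The bound for $H(n,7)$ is the case $p=2$ of \eqref{A}.

\begin{theorem}\label{fixed}
For $n,m\ge1$ and $p\ge0$,
\begin{align}
H(n,2^{p+1}-1)&\ge\frac{p+1}2(n+2)-3\cdot2^p+\frac32,\label{A}\\
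H(n,3\cdot2^p-1)&\ge\Big(\frac p2+\frac23\Big)(n+2)-\frac{19}6\,2^p+\frac32,\label{B}\\
H(n,m)&\ge\Big(\frac{\log_2(m+2)}2-\frac13\Big)n-\frac32(m+1).\label{C}
\end{align}
\end{theorem}

\begin{proof}
For integers $a$ and $b\ge1$ we have $[a/b]\ge(a+1)/b-1$. Applied to the definition of $S_p$ and to \eqref{three}, this yields
$$S_p(n+1)\ge\frac p2(n+2)-\frac32(2^p-1),\qquad
2^pZ\Big(\Big[\frac{n+1}{2^p}\Big],3\Big)\ge\frac23(n+2)-\frac53\,2^p.$$
So \eqref{A} follows from \eqref{HS}, and \eqref{B} from \eqref{iter} with $D=3$.

For \eqref{C}, choose $p$ with $2^{p+1}\le m+1<2^{p+2}$. If $m+1<3\cdot2^p$, then $\log_2(m+2)\le p+\log_23<p+\frac53$, and we use \eqref{A}. Otherwise we use \eqref{B} and $\log_2(m+2)\le p+2$. In both cases the subtracted term is at most $\frac32(m+1)$.
\end{proof}

\section{Estimate of $H(m-1,m)$ and $H(m,m)$}

Put $z(m)=Z(m,m+1)$. This function is nondecreasing, and $H(m,m)\ge H(m-1,m)\ge z(m)$. By \eqref{two},
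\begin{equation}\label{z}
z(2l+1)\ge2z(l)+l,\qquad l\ge1.
\end{equation}
Statements (6) and (5) both follow from \eqref{z} by induction.

\begin{theorem}
For every $m\ge1$ we have $z(m)\ge\frac{m+2}3\log_2\frac{m+2}6+1$.
\end{theorem}

\begin{proof}
The function $B(t)=\frac t3\log_2\frac t6+1$ increases for $t\ge3$ and satisfies $B(2t)=2B(t)+\frac23t-1$. We have $z(1)\ge0=B(3)$, and $z(2)\ge1>B(4)$ by \eqref{three}. For $m\ge3$ put $l=[\frac{m-1}2]\ge1$. By \eqref{z} and induction,
$$z(m)\ge2B(l+2)+l\ge2B(l+2)+\frac{2l+1}3=B(2l+4)\ge B(m+2),$$
as claimed.
\end{proof}

The induction for (5) starts from the five cycles found by Dumortier and Li \cite{DL}. We obtain them by the usual method of unfolding a degenerate figure-eight loop, on which the integrals are elementary. The lemma is used only for (5).

\begin{lemma}\label{five}
$z(3)=Z(3,4)\ge5$.
\end{lemma}

\begin{proof}
Let $s_0=\sqrt3/2\le s<1$, and take
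$$G=(x+s)^2(x^2-1),\qquad F'=f=(x+s)(x-b).$$
Then $G'=2(x+s)(2x^2+sx-1)$. So $G$ has a local maximum at $-s$, with value $0$, and two minima, one in $(-1,-s)$ and one at a point $x_+\in(\frac12,1)$. Let $M(h)$, $h>0$, be the Melnikov function of the wells containing $[-1,1]$. Write $M(0)$ and $M'(0)$ for limits as $h\downarrow0$. With $w=\sqrt{1-x^2}$,
\begin{align}
M(0)&=\int_{-1}^1f\,|x+s|\,w\,dx=\frac\pi8(2s-b-4bs^2)+2\int_{-1}^{-s}(x+s)^2(b-x)\,w\,dx,\label{M0}\\
M'(0)&=\frac12\int_{-1}^1\frac{f\,dx}{|x+s|\,w}=\sqrt{1-s^2}-b\arcsin s.\label{M1}
\end{align}
The limit in \eqref{M1} is justified by the splitting in the proof of Lemma \ref{crit} and dominated convergence, since $f/\sqrt{-G}$ is bounded near $-s$.

\emph{Choice of $s$ and $b$.} The coefficient of $-b$ in \eqref{M0} is $J=\int_{-1}^1(x+s)|x+s|\,w\,dx$. It is positive, because it vanishes at $s=0$ and increases with $s$. So equating \eqref{M0} to zero defines a continuous function $b(s)$ on $[s_0,1]$, with $b(1)=\frac25$. At $s=s_0$, $b=\frac3{2\pi}$, the right side of \eqref{M0} is at most
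$$\frac{\pi\sqrt3-6}8+(1-s_0)^3<-0.06+0.01<0,$$
and hence $b(s_0)<\frac3{2\pi}$. Thus, along $b=b(s)$, the right side of \eqref{M1} is positive at $s_0$ and negative at $1$. Let $s$ be its smallest zero in $(s_0,1)$. Then
$$M(0)=M'(0)=0,\qquad 0<b=\frac{\sqrt{1-s^2}}{\arcsin s}<\frac12.$$

\emph{One band at negative levels.} Consider the wells around $x_+$ at levels $G(x_+)<h<0$. Their Melnikov function is positive near $G(x_+)$, since $f(x_+)>0$. As $h\uparrow0$ it tends to
$$\int_{-s}^1f\sqrt{-G}\,dx=M(0)-\int_{-1}^{-s}f\sqrt{-G}\,dx<0,$$
since $f>0$ on $(-1,-s)$. This gives a band.

\emph{Four bands at positive levels.} Rescaling $x$ shows that $h^{-5/4}M(h)\to\int_{-1}^1v^2\sqrt{1-v^4}\,dv$ as $h\to\infty$. So $M(h_1)>0$ for some $h_1>0$. Next, $M$ does not change if we add a multiple of $G'$ to $f$. With $\mu=(s+b)/(1-s^2)>0$ we have
$$f-\tfrac\mu2G'=(x+s)^2(1+3s\mu+o(1))\qquad\text{as }x\to-s.$$
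Lemma \ref{crit} with $j=1$ gives $M''(h)\to-\infty$ as $h\downarrow0$. Hence $M(h_2)<0$ for some $h_2\in(0,h_1)$.

We now make three perturbations in turn, each small enough to preserve the band and the signs $M(h_i)$ already obtained.
\begin{itemize}
\item Decrease $s$, keeping $b=b(s)$. Then $M(0)=0$ and $M'(0)>0$, so $M(h_3)>0$ for some $h_3\in(0,h_2)$.
\item Add to $f$ a positive multiple of $\nu(x+s)-1$, where $\nu=J^{-1}\int_{-1}^1|x+s|\,w\,dx$. Then $M(0)=0$ and $f(-s)<0$. Lemma \ref{crit} with $j=0$ gives $M'(h)\to-\infty$, so $M(h_4)<0$ for some $h_4\in(0,h_3)$.
\item Add a positive constant to $f$. Then $M(0)>0$, so $M(h_5)>0$ for some $h_5\in(0,h_4)$.
\end{itemize}
Now $M$ alternates in sign at five positive levels, which gives four more bands.
\end{proof}

\begin{theorem}
If $m=2^{p+1}-1$ with $p\ge1$, then $z(m)\ge\frac{m+1}2\log_2(m+1)+1$.
\end{theorem}

\begin{proof}
Denote the right side by $A(m)$. Then $A(3)=5$ and $A(2l+1)=2A(l)+l$. The claim follows from Lemma \ref{five} and \eqref{z} by induction on $p$.
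\end{proof}

\section{Estimate of $H(m\pm r,m)$}

Fix an integer $r\ge0$. Taking $n=m\pm r$ in \eqref{C} we get
$$H(m\pm r,m)\ge\frac12m\log_2m-O(m)\qquad\text{as }m\to\infty,$$
which proves statement (4). It remains to prove (7).

\begin{theorem}\label{last}
Let $e\in\{1,2\}$ and $m=2^pK-e$, with integers $p\ge1$ and $K\ge2$. For $0\le r\le m$,
$$H(m-r,m)\ge\frac{p(m+e)}2-(2^p-1)\Big(e+\Big[\frac r2\Big]\Big).$$
\end{theorem}

\begin{proof}
Put $\rho=r+e-1\ge0$. Since $2^p\le m+1$, \eqref{HS} gives $H(m-r,m)\ge S_p(m+e-\rho)$. For $i<p$ the number $2^{i+1}$ divides $m+e$, so the term with index $i$ in this sum equals
$$\frac{m+e}2+2^i\Big[-\frac\rho{2^{i+1}}-\frac12\Big].$$
The last integer part is at least $[-\frac{\rho+1}2]=-1-[\frac\rho2]\ge-e-[\frac r2]$. Summing over $i$ gives the claim.
\end{proof}

Substitute $2^p=(m+e)/K$ and $p=\log_2(m+e)-\log_2K$ in Theorem \ref{last}. The cases $(e,K)=(1,k)$ and $(e,K)=(2,k+1)$ are the two inequalities of statement (7).

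\end{document}
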